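\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Fourier's law in graded harmonic chains: the exact range of mass ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat transport is studied in a clamped harmonic chain of $N$ particles whose masses increase monotonically from $1$ to $M$, with Langevin baths at the ends. It is proved that such a chain can obey Fourier's law, with both a flux proportional to $1/N$ and a linear temperature profile, if and only if $\sqrt N\ll M\ll N$. The conductance always lies between the orders $M^{-2}$ and $M^{-1}$, and both are attained. The temperature follows an arcsine law in the local mass. For smooth gradings the flux is found with its exact constant. This corrects the known law for linear grading from $M\sim N^{2/3}$ on, and shows that the size-independent masses $m_n=n^{\sqrt3-1}$ give a finite conductivity.
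\end{abstract}

\maketitle

\section{Introduction}

The heat carried by a nanostructure depends on how its mass is distributed. Nanotubes loaded more heavily at one end conduct asymmetrically \cite{Chang}, and chains whose masses grow along their length are a standard model of such graded materials \cite{Xiao,Yang}. They also bear on an old question \cite{BLR}. When does a Hamiltonian system between two reservoirs obey Fourier's law, that is, carry a flux inversely proportional to its length and develop a linear temperature profile?

Harmonic chains usually do not. With equal or alternating masses the flux does not decay with the length $N$ \cite{RLL,Kannan}. With independent random masses and clamped ends its mean is of order $N^{-3/2}$ \cite{CL,AH}. The law is recovered if every site has a self-consistent reservoir \cite{BLL}. Without such reservoirs, a flux of order $1/N$ has been obtained for special baths \cite{Dhar01}, correlated masses \cite{HIT} and strongly disordered springs \cite{AOI}; see Ref.~\cite{H26} for a recent account. The temperature profiles found in disordered chains are, however, nonlinear \cite{DDHS,Ducatez}, even when the flux scales normally \cite{HK}.

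A graded chain has extended phonons and also ``gradons'', which are confined to its light side \cite{Xiao}. Yang \emph{et al.} \cite{Yang} found numerically that gradons produce a temperature gradient, while the conductivity diverges at a fixed ratio $M$ of the end masses. The closest earlier work is that of Reich \cite{Reich}, who let $M$ grow as $N^s$. For linear grading, a formal asymptotic calculation gave him a flux proportional to $N^{-3s/2}$, hence a finite conductivity at $s=2/3$, and a nonlinear profile of arcsine shape. This leaves open which mass ratios permit normal conduction, and whether a graded chain can satisfy both parts of Fourier's law.

We answer both questions for the whole class of monotone chains. Both parts of the law can hold exactly when $\sqrt N\ll M\ll N$ (Theorem~\ref{t:fourier}). The proof rests on optimal bounds for the flux (Theorem~\ref{t:bounds}) and on a formula for the temperature that needs no smoothness of the grading (Theorem~\ref{t:profile}). We also find the exact flux for smooth gradings (Theorem~\ref{t:flux}). It confirms Reich's formula for $s<2/3$, changes its constant at $s=2/3$, and changes its exponent for $s>2/3$.

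Our tools are a discrete form of Sonin's monotonicity argument \cite{Szego} and the spectral theory of strings \cite{KK,Kasahara}. The picture that a mode takes the temperature of the bath to which it couples more strongly comes from weak-coupling theory \cite{MI,DDHS}. Here the friction is fixed and need not be small.

\section{Model}

Consider $N\ge3$ particles with the Hamiltonian
\begin{equation}
H=\sum_{n=1}^N\frac{p_n^2}{2m_n}+\frac12\sum_{n=0}^N(x_{n+1}-x_n)^2,\qquad x_0=x_{N+1}=0 .
\end{equation}
The chain is \emph{graded} if $1=m_1\le m_2\le\dots\le m_N=M$. Particle $1$ feels a friction force $-\gamma_L\dot x_1$ and a white noise of intensity $2\gamma_LT_L$. Particle $N$ is coupled in the same way with parameters $\gamma_R,T_R$. Put $\Delta T=T_L-T_R$. In the unique steady state the flux and the kinetic temperatures have the form
\[
J=\Lambda\,\Delta T,\qquad T_n=\langle p_n^2\rangle/m_n=T_L-\theta_n\Delta T,
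\]
where the conductance $\Lambda$ and the numbers $\theta_n$ do not depend on $T_L,T_R$.

We take one graded chain for each $N$ and let $N\to\infty$, possibly along a subsequence, at fixed $\gamma_L,\gamma_R>0$. The symbols $c,C$ denote positive constants that depend only on the frictions. The chains obey \emph{Fourier's law} if
\begin{equation}\label{fourier}
N\Lambda\to\kappa\in(0,\infty)\qquad\text{and}\qquad\max_n|\theta_n-n/N|\to0 .
\end{equation}
Four further terms will be used.
\begin{itemize}
\item The chains have a \emph{flat top} if $m_{N-L}/M\to1$ for some $L<N$ with $L/\ln(NM)\to\infty$.
\item They have \emph{shape} $g$ if $\ln M=o(N)$ and $\max_n|m_n/M-g(n/N)|\to0$, where $g$ is continuous and $g(0)=0$. Then $M\to\infty$, and the top is flat with $L\sim\sqrt{N\ln(NM)}$.
\item Chains of shape $g$ are \emph{smooth} if $g>0$ on $(0,1]$ and $\sum_{\epsilon N\le n<N}|m_{n+1}-2m_n+m_{n-1}|=o(M)$ for every $\epsilon>0$.
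\item A sequence of sites $n\to\infty$ is \emph{flat} if $m_{n+l}/m_n\to1$ for each fixed integer $l$ with $n+l\le N$.
\end{itemize}

At frequency $\omega>0$ the equations of motion read
\begin{equation}\label{rec}
y_{n+1}+y_{n-1}=(2-4\sigma_n)y_n,\qquad\sigma_n=m_n\omega^2/4,\qquad1\le n\le N.
\end{equation}
Where $\sigma_n\le1$ we write $\sigma_n=\sin^2(\beta_n/2)$ with $0<\beta_n\le\pi$. Phonons lie below $\omega_*=2/\sqrt M$ and gradons above it. Let $u$ and $v$ be the solutions adapted to the two baths:
\[
u_0=i\gamma_L\omega,\quad u_1=1;\qquad v_N=1,\quad v_{N+1}=i\gamma_R\omega .
\]
We need three properties of these solutions.

\emph{Phonons.} For a solution $y$ put
\begin{align}
Q_n(y)&=(1-\sigma_n)|y_{n+1}-y_n|^2+\sigma_n|y_{n+1}+y_n|^2\nonumber\\
&=|y_{n+1}-(1-2\sigma_n)y_n|^2+m_n\omega^2(1-\sigma_n)|y_n|^2 .\label{Q}
\end{align}
By Eq.~\eqref{rec}, the second line is unchanged if $y_{n+1}$ is replaced by $y_{n-1}$. Hence $Q_{n+1}$ is the first line with $\sigma_{n+1}$ in place of $\sigma_n$. Since the masses are nondecreasing,
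\begin{equation}\label{sonin}
\frac{Q_{n+1}}{\sigma_{n+1}}\le\frac{Q_n}{\sigma_n},\qquad
\frac{Q_{n+1}}{1-\sigma_{n+1}}\ge\frac{Q_n}{1-\sigma_n}\quad\text{if }\sigma_{n+1}<1 .
\end{equation}
We have $Q_1(u)=1+\gamma_L^2\omega^2$ and $Q_N(v)=1+\gamma_R^2\omega^2$. For $\omega<\omega_*$ these are at most $C$, and so is $Q_2(u)$, because $|u_2|\le C$. Equations \eqref{Q} and \eqref{sonin} then give, for $\omega<\omega_*$,
\begin{equation}\label{phonon}
m_n\omega^2(1-\sigma_N)|v_n|^2\le C\quad(n\ge1),\qquad
m_n\omega^2(1-\sigma_N)|u_n|^2\le C\,\frac{m_n}{m_2}\quad(n\ge2).
\end{equation}

\emph{Gradons.} Let the top be flat, fix $\delta>0$, and put $q=1+4\delta$ and $I_\delta=[(1+\delta)\omega_*,\infty)$. We claim that for large $N$ and all $\omega\in I_\delta$,
\begin{equation}\label{gradon}
|v_{N-L}|\ge q^L,\qquad|u_n|\le\max\{CN\sqrt M,\;q^{-L/2}|u_N|\}\quad(n\le N-L/2).
\end{equation}
Indeed, $\sigma_n\ge1+\delta$ for $n\ge N-L$, so $|y_{n+1}|+|y_{n-1}|\ge(1+q)|y_n|$ there. Once $|y_n|$ increases in one direction in this region, it gains a factor $q$ at each further step. Since $|v_{N-1}|\ge4\sigma_N-2\ge q$, the first bound follows.

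For the second, let $n_0\le N-L$ be the first site with $\sigma_{n_0}>1$. For $n<n_0$ we have $\omega_*\le\omega\le2$ and $|u_{n+1}+u_n|^2\le Q_n(u)/\sigma_n\le Q_1(u)/\sigma_1\le CM$. Thus $|u_n|\le CN\sqrt M$ for $n\le n_0$. From $n_0$ on, $|u_n|$ is convex in $n$. If $|u_n|>|u_{n_0}|$ at some $n_0<n\le N-L/2$, then $|u|$ increases from $n-1$ on, and $|u_N|\ge q^{L/2}|u_n|$. This proves Eq.~\eqref{gradon}.

\emph{Smooth gradings.} For smooth chains and fixed $\delta>0$ we claim that
\begin{equation}\label{adiab}
v_2-v_1\to0\quad\text{uniformly for }\delta\le\omega/\omega_*\le1-\delta .
\end{equation}
For a nonzero real solution $y$, put $t_n=\tan(\beta_n/2)$ and
$Z_n=t_n^{1/2}(y_{n+1}+y_n)-it_n^{-1/2}(y_{n+1}-y_n)$.
Then $|Z_n|^2=2Q_n/\sin\beta_n$, and Eq.~\eqref{rec} becomes
\[
Z_{n+1}=e^{i\beta_{n+1}}(Z_n\cosh\tau_n+\bar Z_n\sinh\tau_n),\qquad\tau_n=\tfrac12\ln(t_{n+1}/t_n)\ge0 .
\]
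Restrict attention to $n\ge\epsilon N$. There $\beta_n$ stays in a compact subset of $(0,\pi)$, and $\beta_n$ and $\ln t_n$ are smooth functions of $m_n/M$. The differences $m_{n+1}-m_n$ have mean $O(M/N)$ and total variation $o(M)$. Therefore $\sum\tau_n=O(1)$, while $\max\tau_n$, $\sum\tau_n^2$ and $\sum|\tau_{n+1}-\tau_n|$ tend to zero. With $E_n=\bar Z_n/Z_n$ we have
\[
\ln|Z_{n+1}/Z_n|=\tau_n\Re E_n+O(\tau_n^2),\qquad
(1-e^{-2i\beta_{n+1}})E_n=E_n-E_{n+1}+O(\tau_n).
\]
Summation by parts gives $\sum\tau_nE_n\to0$. So $Q_n/\sin\beta_n$ is constant on $[\epsilon N,N]$ up to a factor $1+o(1)$. Apply this to $\Re v$ and $\Im v$, and use Eq.~\eqref{sonin} up to $n=\lceil\epsilon N\rceil$:
\[
|v_2-v_1|^2\le\frac{Q_1(v)}{1-\sigma_1}\le\frac{Q_n(v)}{1-\sigma_n}\le(1+o(1))\frac{\sqrt{g(\epsilon)}}{1-\sigma_N}.
\]
Letting $\epsilon\to0$ proves Eq.~\eqref{adiab}.

\section{Flux and the temperature profile}

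Let $G(\omega)=(\hat K-\omega^2\hat m-i\omega\hat\gamma)^{-1}$, where $\hat K$, $\hat m$ and $\hat\gamma$ are the force, mass and friction matrices. Its boundary columns are $G_{n1}=G_{1N}v_n$ and $G_{nN}=G_{1N}u_n$, with $1/G_{1N}=u_{N+1}-i\gamma_R\omega u_N$. Define measures on $\omega>0$ by
\begin{equation}\label{meas}
j=\frac2\pi\gamma_L\gamma_R\,\omega^2|G_{1N}|^2d\omega,\qquad
\nu_n^L=\frac{m_n|v_n|^2}{\gamma_R}\,j,\qquad
\nu_n^R=\frac{m_n|u_n|^2}{\gamma_L}\,j .
\end{equation}
The standard steady-state formulas \cite{CL,DharRev,Kannan} state that $\Lambda=j(0,\infty)$ and $T_n=T_L\nu_n^L(0,\infty)+T_R\nu_n^R(0,\infty)$. By equipartition at $T_L=T_R$, the sum $\nu_n=\nu_n^L+\nu_n^R$ is a probability measure. Hence
\begin{equation}\label{last}
\theta_n=\nu_n^R(0,\infty),\qquad\Lambda=\gamma_R(1-\theta_N)/M .
\end{equation}
The phonon bounds \eqref{phonon} now become
\begin{equation}\label{key}
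\int_0^{\omega_*}(1-\sigma_N)\omega^2d\nu_n^L\le C\Lambda,\qquad
\Lambda\ge c\,\frac{m_2}{m_n}\int_0^{\omega_*}(1-\sigma_N)\omega^2d\nu_n\quad(n\ge2).
\end{equation}
For a flat top, Eq.~\eqref{gradon} gives $j\le\gamma_Rq^{-2L}\nu^L_{N-L}$ on $I_\delta$. It also gives $\nu_n^R\le CN^2M^2j+q^{-L}\nu_N^R$ there, for $n\le N-L/2$. Consequently
\begin{equation}\label{block}
j(I_\delta)+\max_{n\le N-L/2}\nu_n^R(I_\delta)=O\big((NM)^{-p}\big)\quad\text{for every }p .
\end{equation}

\emph{Local spectra.} The matrix $G$ is analytic in the closed upper half-plane, decays as $\omega^{-2}$, and satisfies $\Im G=\omega G\hat\gamma G^*$ on the real axis. For a real vector $e$ and $z\ge0$, Cauchy's formula therefore gives
\begin{equation}\label{KKrel}
e^TG(iz)e=\frac2\pi\int_0^\infty\frac{\omega^2\left[\gamma_L|(Ge)_1|^2+\gamma_R|(Ge)_N|^2\right]}{\omega^2+z^2}\,d\omega .
\end{equation}
The left side is a continued fraction. Put $b_n=m_nz^2+\hat\gamma_{nn}z$ and $f(y)=y/(1+y)$. The stiffnesses of the parts of the chain to the right and left of site $n$ are given by
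\begin{equation}\label{cf}
k_N^+=k_1^-=1,\qquad k_n^\pm=f(b_{n\pm1}+k_{n\pm1}^\pm)\in[0,1].
\end{equation}
Taking for $e$ the unit vector $e_n$ at site $n$, we get
\begin{equation}\label{stnu}
\int\frac{z^2\,d\nu_n}{z^2+\omega^2}=\frac{m_nz^2}{b_n+k_n^-+k_n^+}.
\end{equation}
Next take $e=e_2-e_1$, and define a measure $\mu$ on $[0,\infty)$ by
\begin{equation}\label{mu}
\omega^2\mu=\left(\frac{|u_2-u_1|^2}{\gamma_L}+\frac{|v_2-v_1|^2}{\gamma_R}\right)j,\qquad\mu(\{0\})=\frac1{N+1}.
\end{equation}
Eliminating sites $3,\dots,N$ gives $1-e^TG(iz)e=[(1+b_1)^{-1}+1/k_1^+]^{-1}$, which equals $1/(N+1)$ at $z=0$. Hence
\begin{equation}\label{stmu}
\int\frac{z^2\,d\mu}{z^2+\omega^2}=\left(\frac1{1+b_1}+\frac1{k_1^+}\right)^{-1}.
\end{equation}
Note that $u_2-u_1=1-\omega^2-i\gamma_L\omega$, which tends to $1$ uniformly on $(0,2\omega_*]$ when $M\to\infty$.

For constant $b$, the map $y\mapsto f(b+y)$ has the fixed point $k(b)=(\sqrt{b^2+4b}-b)/2$. This function is increasing and concave, and $k(b)\ge c\min(1,\sqrt b)$. Moreover,
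\begin{equation}\label{contract}
|f(b+y)-k(b)|\le(1-k(b))\,|y-k(b)|\qquad(y\ge0).
\end{equation}
We shall use the continuity theorem for Stieltjes transforms. If $\int\zeta^2(\zeta^2+\Omega^2)^{-1}d\mu_N(\Omega)$ converges for every $\zeta>0$ to the same transform of a measure $\mu_\infty$, then $\mu_N\to\mu_\infty$ vaguely on $[0,\infty)$.

\begin{lemma}\label{l:spec}
(a) In every graded chain, $k_n^+\ge k(m_{n+1}z^2)$ for $n<N$, and for all $n$
\[
\nu_n(0,z]\le\frac{2m_nz^2}{m_nz^2+k_n^+}\le2z\sqrt{m_n}.
\]
(b) Let $M\to\infty$ and $m_n/M\to\rho$, where either $\rho=0$ or the sites $n$ are flat. Then, along a subsequence, $\nu_n(0,\lambda\omega_*]\to\Phi(\lambda)$ for all $\lambda\ge0$. Here $\Phi$ is continuous, $\Phi(0)=0$ and $\Phi(1)=\frac2\pi\arcsin\sqrt\rho$.

(c) Let $M\to\infty$ and $m_{n+w}/m_{n-w}\to1$, where $1<n-w$, $n+w<N$ and $w/(\sqrt M\ln M)\to\infty$. Then $\Lambda\ge c\,m_n^{-1/2}M^{-3/2}$ for large $N$.
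\end{lemma}

\pf (a) The bound on $k_n^+$ follows from Eq.~\eqref{cf} by induction from the heavy end. The rest follows from Eq.~\eqref{stnu} and $b+k(b)\ge\sqrt b$.

(b) For $\rho=0$, part (a) gives $\Phi=0$. Otherwise take $z=\zeta/\sqrt{m_n}$, so that $b_{n+l}\to\zeta^2$ for fixed $l$. By Eq.~\eqref{contract}, $k_n^\pm$ tend to their values in a uniform chain. That chain is infinite if $N-n\to\infty$, and half-infinite if $N-n=l-1$ is fixed. So the distribution of $\omega\sqrt{m_n}$ converges to that of $2\sin(\beta/2)$, where $\beta\in(0,\pi)$ has density $1/\pi$ or $(2/\pi)\sin^2(l\beta)$, respectively. In the first case $\Phi(\lambda)=\frac2\pi\arcsin\min(1,\lambda\sqrt\rho)$. In the second, flatness forces $\rho=1$, and $\Phi(1)=1$.

(c) We may assume that $m_n/M\to\rho\in[0,1]$. Take $z=\zeta/\sqrt M$. By monotonicity and Eq.~\eqref{contract}, $k_n^\pm$ lie between $k(m_{n-w}z^2)$ and $k(m_{n+w}z^2)$, up to an error $[1-k(z^2)]^w=o(M^{-1/2})$. Hence $k_n^\pm\sim k(m_nz^2)$. The transform \eqref{stnu}, multiplied by $\sqrt{M/m_n}$, thus tends to $\zeta/\sqrt{4+\rho\zeta^2}$. In the variable $\Omega=\omega\sqrt M$, the measure $\sqrt{M/m_n}\,\nu_n$ therefore tends to $(2/\pi)(4-\rho\Omega^2)^{-1/2}d\Omega$, whose density is at least $1/\pi$ on $(0,2)$. The second integral in Eq.~\eqref{key} is then at least $c\,m_n^{1/2}M^{-3/2}$, and $m_2\ge1$.\epf

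\emph{Bounds on the flux.} These estimates determine how well, and how badly, a graded chain can conduct.

\begin{theorem}\label{t:bounds}
Every graded chain, of any length, satisfies
\begin{equation}\label{bounds}
cM^{-2}\le c\,m_2M^{-2}\le\Lambda\le\gamma_RM^{-1}.
\end{equation}
If $M\to\infty$ with $M\le N^2$, there are graded chains with $\Lambda\le CM^{-2}$ and others with $\Lambda\ge cM^{-1}$.
\end{theorem}

\pf The upper bound is Eq.~\eqref{last}. For the lower one, Eq.~\eqref{stnu} at $n=N$ gives
\[
\int\frac{\omega^2d\nu_N}{z^2+\omega^2}\le\frac{2+\gamma_Rz}{Mz^2}.
\]
With $z^2=30/M$ this yields $\nu_N\{\omega^2>3/M\}\le\frac{11}{30}(2+\gamma_Rz)$. The right side is at most $3/4$ once $M$ exceeds a constant $M_0$. By Lemma~\ref{l:spec}(a), $\nu_N\{\omega\le1/(16\sqrt M)\}\le1/8$. At least $1/8$ of the mass therefore lies between these limits, where $(1-\sigma_N)\omega^2\ge c/M$. Equation~\eqref{key} with $n=N$ gives the bound.

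If $M\le M_0$, consider the frequencies with $1/4\le\sigma_N\le3/4$. There $Q_N(u)\le MQ_1(u)\le C$ bounds both $|u_N|$ and $|u_{N+1}|$. Thus $|G_{1N}|\ge c$, and $\Lambda\ge c$.

The chain with $m_2=M$ has $\Lambda\ge c/M$. For the other extreme we prove slightly more. Let $M\to\infty$, $d=\lfloor\sqrt M/4\rfloor$ and $M^{-1}\le\eta\le1$. If the top is flat, then
\begin{equation}\label{step}
m_d=1,\quad m_{d+1}\ge\eta M\quad\Longrightarrow\quad\Lambda\le C\eta^{-1/2}M^{-2}\quad\text{for large }N.
\end{equation}
Indeed, for $\omega\le z=2\omega_*$ we have $d\beta_1\le\pi/2$, so $\Re u_d=\sin(d\beta_1)/\sin\beta_1\ge2d/\pi$. By Eq.~\eqref{meas} and Lemma~\ref{l:spec}(a),
\[
j(0,z]\le\frac{C}{d^2}\,\nu_d(0,z]\le\frac{C}{d^2}\,\frac{z^2}{k(16\eta)}\le C\eta^{-1/2}M^{-2}.
\]
Higher frequencies are negligible by Eq.~\eqref{block}. The case $\eta=1$ completes the proof.\epf

\emph{Exact flux.} For smooth gradings the flux is fixed by the first few wavelengths at the light end.

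\begin{theorem}\label{t:flux}
Let the chains be smooth. Suppose there are a length $\ell\to\infty$, $\ell=o(N)$, and a continuous function $h$ on $[0,\infty)$, positive on $(0,\infty)$, such that
\[
\max_{n\le R\ell}\big|\ell^2m_n/M-h(n/\ell)\big|\to0\quad\text{for every }R.
\]
Let $\psi$ be the decaying solution of $\psi''=\zeta^2h\psi$, and suppose that
\[
W(\zeta):=-\frac{\psi'(0)}{\psi(0)}=\int_0^\infty\frac{\zeta^2D(\Omega)\,d\Omega}{\zeta^2+\Omega^2}
\]
with a positive density $D$. Then
\begin{equation}\label{exact}
\Lambda\sim\frac{\gamma_L}{M\ell}\int_0^2\Omega^2D(\Omega)\,d\Omega .
\end{equation}
\end{theorem}

\pf Take $z=\zeta/\sqrt M$. The stiffness $k_1^+$ lies between the values obtained by starting Eq.~\eqref{cf} at site $\lfloor R\ell\rfloor$ from $0$ and from $1$. These values equal $1-y_2$, where $y_1=1$ and $y$ solves
\[
y_{n+1}-2y_n+y_{n-1}=\ell^{-2}[\zeta^2h(n/\ell)+o(1)]\,y_n
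\]
with a free or a clamped far end. This is the usual convergent difference scheme for $\psi''=\zeta^2h\psi$ on $[0,R]$. So $\ell k_1^+$ is asymptotically confined between the values of $-\psi'(0)/\psi(0)$ for $\psi'(R)=0$ and for $\psi(R)=0$. Both tend to $W(\zeta)$ as $R\to\infty$, since $h$ is positive and nondecreasing.

Thus $\ell k_1^+\to W(\zeta)$. By Eq.~\eqref{stmu}, $\ell\mu$ tends to $D(\Omega)\,d\Omega$ in the variable $\Omega=\omega\sqrt M$. Equation~\eqref{mu} gives $j\le(1+o(1))\gamma_L\omega^2\mu$ on $(0,2\omega_*]$. By Eq.~\eqref{adiab}, equality holds on $[\delta\omega_*,(1-\delta)\omega_*]$. The range $I_\delta$ is negligible by Eq.~\eqref{block}. Letting $\delta\to0$ proves Eq.~\eqref{exact}.\epf

Two families of functions $h$ cover our applications. For $h=\xi^\alpha$ with $\alpha\ge0$, put $r=1/(\alpha+2)$. Then $\psi=\sqrt\xi\,K_r(2r\zeta\xi^{1/(2r)})$, with $K_r$ the Macdonald function, and
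\[
W=\frac{\Gamma(1-r)}{\Gamma(1+r)}(r\zeta)^{2r},\qquad D=\frac{2r^{2r}\Omega^{2r-1}}{\Gamma(r)\Gamma(1+r)}.
\]
The integral in Eq.~\eqref{exact} equals
\begin{equation}
C_\alpha=\frac{4(2r)^{2r}}{\Gamma(r)\Gamma(2+r)},\qquad\text{in particular}\quad C_0=\frac{16}{3\pi}.
\end{equation}
For $h=a+\xi$ with $a\ge0$, we have $\psi=\Ai(\zeta^{2/3}(a+\xi))$. Stieltjes inversion gives $D=2\Im W(i\Omega)/(\pi\Omega)$. At $\zeta=i\Omega$ the solution is proportional to $(\Ai+i\Bi)(-\Omega^{2/3}(a+\xi))$, and the Wronskian of $\Ai$ and $\Bi$ is $1/\pi$. The integral in Eq.~\eqref{exact} is therefore
\begin{equation}
F(a)=\frac2{\pi^2}\int_0^2\frac{\Omega^{5/3}\,d\Omega}{\Ai^2(-a\Omega^{2/3})+\Bi^2(-a\Omega^{2/3})},\qquad
F(0)=C_1=\frac{3^{4/3}2^{2/3}}{\Gamma(1/3)^2}.
\end{equation}

Consider first the linear grading $m_n=1+(M-1)(n-1)/(N-1)$, with $M\to\infty$ and $\ln M=o(N)$. If $M\ll N^{2/3}$, take $\ell=\sqrt M$ and $h=1$. If $N^{2/3}/M\to a<\infty$, take $\ell=N^{1/3}$ and $h=a+\xi$. The result is
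\begin{equation}\label{linear}
\Lambda\sim\gamma_L\times\begin{cases}\dfrac{16}{3\pi}M^{-3/2},&M\ll N^{2/3},\\[6pt]
F(a)\,M^{-1}N^{-1/3},&N^{2/3}/M\to a\in[0,\infty).\end{cases}
\end{equation}
The first line is the formula of Ref.~\cite{Reich}. It stops being valid when the length $N/M$ over which the mass doubles becomes comparable with the wavelength $\sqrt M$, and this happens precisely at the Fourier point $s=2/3$. There the conductivity is $\gamma_LaF(a)$. It is strictly larger than the extrapolated value $16\gamma_La^{3/2}/(3\pi)$, because $\Ai^2(-\xi)+\Bi^2(-\xi)<1/(\pi\sqrt\xi)$ for $\xi>0$ (Ref.~\cite{Watson}, Sec.~13.74, for order $1/3$). For $M=N^s$ with $s>2/3$, the flux decays as $N^{-s-1/3}$ instead of $N^{-3s/2}$. In particular, a constant mass gradient gives $N^{-4/3}$.

Consider next $m_n=n^\alpha$ with $\alpha>0$, where the masses do not depend on $N$. With $\ell=N^{\alpha/(\alpha+2)}$ and $h=\xi^\alpha$ we obtain
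\begin{equation}\label{power}
\Lambda\sim\gamma_LC_\alpha N^{-\alpha(\alpha+3)/(\alpha+2)}.
\end{equation}
The exponent is $-1$ for $\alpha=\sqrt3-1$. The initial segments of this single infinite chain therefore have the finite conductivity $\gamma_LC_{\sqrt3-1}$.

\emph{Temperature.} We now show that phonons take the temperature of the heavy end, and gradons that of the light end.

\begin{lemma}\label{l:arcsin}
Under the assumptions of Lemma~\ref{l:spec}(b), suppose also that $M\Lambda\to0$. Then $\liminf\theta_n\ge\frac2\pi\arcsin\sqrt\rho$. If the top is flat, $\theta_n\to\frac2\pi\arcsin\sqrt\rho$.
\end{lemma}

\pf It suffices to argue along subsequences on which Lemma~\ref{l:spec}(b) holds. By the first inequality in Eq.~\eqref{key}, $\nu_n^L[\delta\omega_*,(1-\delta)\omega_*]\to0$. Hence
\[
\Phi(1-\delta)-\Phi(\delta)-o(1)\le\theta_n\le\Phi(1+\delta)+\nu_n^R(I_\delta)+o(1).
\]
For a flat top, $\nu_n^R(I_\delta)\to0$. This is Eq.~\eqref{block} if $n\le N-L/2$. Otherwise $\rho=1$, so $\Phi(1)=1$ and even $\nu_n(I_\delta)\to0$. Now let $\delta\to0$.\epf

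\begin{theorem}\label{t:profile}
For graded chains of any shape $g$, uniformly in $1\le n\le N$,
\begin{equation}\label{arcsin}
T_n=T_L-\frac2\pi\,\Delta T\arcsin\sqrt{g(n/N)}+o(1).
\end{equation}
\end{theorem}

\pf Take $z=2\omega_*$. Since $g(0)=0$, we have $b_n\to0$ for every fixed $n$. Iterating Eq.~\eqref{cf} $w$ times gives $\limsup k_1^+\le1/(w+1)$ for every $w$, so $k_1^+\to0$. By Eqs.~\eqref{mu} and \eqref{stmu}, $j(0,z]\le Cz^2\mu[0,z]\le Ck_1^+/M$. Together with Eq.~\eqref{block}, this gives $M\Lambda\to0$. Along any sequence of sites with $n/N\to\xi$, either $g(\xi)=0$ or the sites are flat. Lemma~\ref{l:arcsin} applies in both cases.\epf

The profile depends neither on the frictions nor on how fast $M$ grows. For linear grading, Ref.~\cite{Reich} gives $\frac12(T_L+T_R)-\frac1\pi\Delta T\arcsin\sqrt{n/N}$, which has the same form but half the gradient. The difference is exactly the contribution of the gradons, which is omitted there. They carry no appreciable flux, but they do carry energy.

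Equation~\eqref{arcsin} can be inverted. Any continuous nondecreasing profile $\theta(\xi)$ from $0$ to $1$ is produced by the shape $g=\sin^2(\pi\theta/2)$. For example, take
\begin{equation}\label{sine}
m_n=1+(M-1)\sin^2\frac{\pi(n-1)}{2(N-1)},\qquad M=AN^{2/3}.
\end{equation}
Theorem~\ref{t:flux} applies with $\ell=\sqrt M$ and $h=1$. So this explicit chain obeys both parts of Eq.~\eqref{fourier}, with $\kappa=16\gamma_L/(3\pi A^{3/2})$.

\emph{Fourier's law.} We can now find all the mass ratios for which this is possible.

\begin{theorem}\label{t:fourier}
(a) Let $M_N\ge1$ and $\kappa>0$ be given. Graded chains with $m_N=M_N$ that obey Fourier's law \eqref{fourier} with conductivity $\kappa$ exist if and only if
\begin{equation}\label{window}
M_N/\sqrt N\to\infty\qquad\text{and}\qquad M_N/N\to0 .
\end{equation}
(b) If such chains have a flat top, then $m_{\lfloor\xi N\rfloor}/M_N\to\sin^2(\pi\xi/2)$ for $0<\xi<1$.

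(c) The initial segments of a single nondecreasing sequence of masses never satisfy both parts of Eq.~\eqref{fourier}.
\end{theorem}

\pf \emph{Sufficiency in (a).} Write $M=M_N$, and put $\eta=\max(\sqrt{M/N},N/M^2)$ and $d=\lfloor\sqrt M/4\rfloor$. By Eq.~\eqref{window}, $\eta\to0$ and $\eta M\to\infty$. For $1\le\bar m\le\eta M$ consider the graded chain
\[
m_1=1,\qquad m_2=\dots=m_d=\bar m,\qquad
m_n=M\max\Big\{\eta,\sin^2\frac{\pi n}{2N}\Big\}\quad(n>d).
\]
At $\bar m=1$, Eq.~\eqref{step} gives $N\Lambda\le C\sqrt N/M\to0$. At $\bar m=\eta M$, Eq.~\eqref{bounds} gives $N\Lambda\ge c\sqrt{N/M}\to\infty$. The conductance is continuous in $\bar m$, since the steady covariance is the unique solution of a linear equation whose coefficients are continuous in the masses. For every large $N$, some $\bar m$ therefore gives $N\Lambda=\kappa$ exactly. Whatever these values of $\bar m$ are, the chains have shape $\sin^2(\pi\xi/2)$. Their profile is linear by Theorem~\ref{t:profile}.

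\emph{Necessity in (a).} Fourier's law gives $\theta_N\to1$. By Eq.~\eqref{last}, $M\Lambda\to0$, and so $M/N\to0$. By Eq.~\eqref{bounds}, $M\to\infty$.

Put $w=\lceil\sqrt N\rceil$. An interval of sites whose length is proportional to $N$ contains of order $\sqrt N$ disjoint blocks $[n-w,n+w]$. The total increase of $\ln m_n$ is at most $\ln N$. Hence every such interval contains sites with
\begin{equation}\label{good}
m_{n+w}/m_{n-w}\to1,
\end{equation}
and these sites are flat.

Suppose that $M^2\le BN$ along a subsequence, so that $\limsup M^2\Lambda\le B\kappa$ along it. Fix $0<\xi<1/4$ and choose sites $n\in[\xi N,2\xi N]$ satisfying Eq.~\eqref{good}. Pass to a further subsequence with $m_n/M\to\rho$. Lemma~\ref{l:arcsin} gives $\frac2\pi\arcsin\sqrt\rho\le2\xi$, hence $\sqrt\rho\le\pi\xi$. Lemma~\ref{l:spec}(c) applies because $M=O(\sqrt N)$, and gives
\[
\liminf M^2\Lambda\ge\liminf c\sqrt{M/m_n}\ge\frac{c}{\pi\xi}.
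\]
For small $\xi$ this is a contradiction.

\emph{Part (b).} At sites satisfying Eq.~\eqref{good}, Lemma~\ref{l:arcsin} and the linear profile give $m_n/M-\sin^2(\pi n/2N)\to0$. Such sites occur in every macroscopic interval, and the masses are monotone. The claim follows.

\emph{Part (c).} Suppose a fixed sequence obeys Eq.~\eqref{fourier}. Then $m_N\to\infty$, $m_N=o(N)$ and $m_N\Lambda\to0$. For a large integer $X$, put $w=\lceil\sqrt X\rceil$ and $V(l)=\ln(m_{l+w}/m_{l-w})$. By telescoping,
\[
\sum_{l=X}^{8X}V(l)\le2w\ln m_{9X}=o(X).
\]
We can therefore choose $n\in[X,2X]$ with $V(n)+V(2n)+V(4n)\to0$. The chains of lengths $2n$ and $4n$ then have flat tops, and the sites $n$ and $2n$ are flat. Lemma~\ref{l:arcsin} gives $m_n/m_{2n}\to1/2$, $m_{2n}/m_{4n}\to1/2$ and $m_n/m_{4n}\to\sin^2(\pi/8)$. This is impossible, since $\sin^2(\pi/8)\ne1/4$.\epf

In conclusion, a monotone grading of the masses is enough to produce both a $1/N$ flux and a linear temperature profile, and the admissible mass ratios are exactly those of Eq.~\eqref{window}. The scaling $M\sim N^{2/3}$ is thus one point in a range of exponents from $1/2$ to $1$. The two parts of the law are controlled separately: the macroscopic shape of the grading sets the temperature, while a thin layer at the light end adjusts the flux. Masses that do not depend on the length can give the $1/N$ flux, by Eq.~\eqref{power}, but never together with a linear profile.

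These results concern the steady state of a clamped chain, and the transport they describe is not diffusive. The conductivity in Eq.~\eqref{exact} is proportional to the friction at the light end. Nor is there local equilibrium, since each bulk particle receives its low frequencies from one bath and its high frequencies from the other. How these features change under weak anharmonicity remains open.

\end{document}
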